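\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The discriminant of the Lam\'e spectral polynomial]{The discriminant of the Lam\'e spectral polynomial has only simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n(E;\tau)$ be the spectral polynomial of the Lam\'e potential $-n(n+1)\wp(z;\tau)$. We prove that for every $n$ its discriminant has only simple zeros in the upper half plane. This is the Lam\'e case of a conjecture of Chen, Fu and Lin. It gives the analogue, for arbitrary lattices, of Ince's theorem that all $n$ gaps are open for a rectangular lattice: on any torus at most one gap closes. We label the exceptional tori by triples of integers and show that there are exactly $\lceil n(n-1)/6\rceil$ of them. We also prove the same simplicity theorem for Heun polynomials of every degree with real parameters $\gamma_1,\gamma_2,\gamma_3>\frac12$, so that Heine's count drops by at most one for every complex position of the singular points.
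\end{abstract}
\maketitle

\section{Introduction}

For $\tau\in\HH=\{\im\tau>0\}$, write $\wp(z)=\wp(z;\tau)$ for the Weierstrass function of the lattice $\Z+\Z\tau$. Put
\[
\omega_0=0,\quad \omega_1=1,\quad\omega_2=\tau,\quad\omega_3=-1-\tau,\qquad e_j=\wp(\omega_j/2)\quad(j=1,2,3).
\]
For $\mathbf n=(n_0,n_1,n_2,n_3)\in\Z_{\ge0}^4\setminus\{0\}$, the \emph{Darboux--Treibich--Verdier} (DTV) \emph{potential} is
\[
q^{\mathbf n}(z;\tau)=-\sum_{j=0}^3n_j(n_j+1)\wp\left(z+\tfrac{\omega_j}{2};\tau\right).
\]
The operator $L=d^2/dz^2+q^{\mathbf n}$ commutes with a monic operator of odd order. When this order is minimal and the operator is suitably normalized, its square equals $Q^{\mathbf n}(L;\tau)$ for a monic polynomial $Q^{\mathbf n}(E;\tau)$, the \emph{spectral polynomial}. We denote its discriminant by $D^{\mathbf n}(\tau)$. The basic example is the \emph{Lam\'e potential}, $\mathbf n=(n,0,0,0)$. In this case we write $Q_n$ and $D_n$, and $\deg Q_n=2n+1$.

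The roots of $Q^{\mathbf n}$ are the band edges of $L$. More precisely, by Gesztesy and Weikard \cite[Theorem 4.1]{GW}, the spectrum of $L$ on a horizontal line free of poles is a finite union of analytic arcs, and the points where an odd number of semi-arcs meet are the roots of odd multiplicity. For rectangular lattices the following is known. The Lam\'e case goes back to Ince \cite{Ince}.

\medskip
\noindent\textbf{Theorem A.} \cite{CL,CFL} \emph{Let $\tau\in i\R_{>0}$. The roots of $Q^{\mathbf n}(\cdot;\tau)$ are real and distinct, unless
\[
n_1+n_2-n_0-n_3\ge2,\ \ n_1n_2\ne0\qquad\text{or}\qquad n_0+n_3-n_1-n_2\ge2,\ \ n_0n_3\neq0 .
\]
In these two cases there are non-real roots.}

\subsection{Multiple roots on a general torus}
When the lattice is not rectangular, band edges do collide. For example, $Q_2$ has the factor $E^2-3g_2$. This raises the following question.

\medskip
\noindent\textbf{(Q$_1$)}: \emph{On which tori does the spectral polynomial have multiple roots, and how many roots can merge on one torus?}
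\medskip

Chen, Fu and Lin proposed that the degeneration is always the mildest possible.

\medskip
\noindent\textbf{Conjecture.} \cite{CFL} \emph{Every zero of $D^{\mathbf n}$ in $\HH$ is simple.}
\medskip

For the Lam\'e potential, the $J$-invariants of the zeros of $D_n$ are the roots of two polynomials, the \emph{Cohn polynomials}. Maier \cite{Maier} tabulated them for small $n$. He conjectured formulas for their degrees, and also that they are irreducible over $\mathbb Q$ apart from a factor $J$. The strongest general result that we know of is due to Eremenko, Gabrielov, Mondello and Panov. It concerns the classical factorization $Q_n=P_0P_1P_2P_3$ into forms in $(E,e_1,e_2)$, which we recall in Section \ref{sec-classical}.

\medskip
\noindent\textbf{Theorem B.} \cite{EGMP} \emph{The plane projective curves $P_j=0$ are nonsingular, and the Cohn polynomials have the degrees predicted by Maier.}
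\medskip

Theorem B counts the zeros of $D_n$ with multiplicity. It excludes neither a triple root of $Q_n$ nor two double roots on the same torus. Our main result excludes both. Let
\[
F=\{\tau\in\HH\,:\,-1<\re\tau<0,\ |\tau+\tfrac12|>\tfrac12\}
\]
be the ideal triangle with vertices $-1,0,\infty$. Its images under $SL(2,\Z)$ tile $\HH$, and the edges of this tiling consist of the rectangular lattices.

\begin{theorem}\label{thm-lame}
For every $n\ge1$, all zeros of $D_n$ in $\HH$ are simple. Exactly $n(n-1)/2$ of them lie in $F$. They are the points $\tau_{\mathbf m}$ defined in \eqref{taum}, where $\mathbf m\in\Z_{\ge0}^3$ and $m_1+m_2+m_3=n-2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq1$.
\begin{itemize}
\item[(1)] For every $\tau\in\HH$, the polynomial $Q_n(\cdot;\tau)$ has at least $2n$ distinct roots. Hence the spectral curve $W^2=Q_n(E;\tau)$ is smooth or has a single node.
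\item[(2)] Up to isomorphism there are exactly $\lceil n(n-1)/6\rceil$ tori on which $Q_n$ has a multiple root. Exactly $\lfloor n/2\rfloor$ of them have real $J$-invariant.
\item[(3)] The Galois group of $Q_n$ over $\C(e_1,e_2)$ is the product of the full symmetric groups on the roots of $P_0,P_1,P_2,P_3$.
\item[(4)] The Conjecture holds whenever $\mathbf n$ is a permutation of $(n,0,0,0)$, $(n,n,0,0)$, $(n,n,n,n)$ or $(n\pm1,n,n,n)$.
\end{itemize}
\end{corollary}

In particular the two Cohn polynomials have no repeated root and no common root. For $n=2,3,4$ the exceptional values of $J=g_2^3/(g_2^3-27g_3^2)$ form the sets $\{0\}$, $\{-\frac14\}$ and $\{-\frac{1225}{972},\frac{125}{972}\}$.

\subsection{Heun polynomials}
The second problem is the same question for the Heun equation with real parameters. Let $N\ge1$, $\gamma\in\R^3$, $|\gamma|=\gamma_1+\gamma_2+\gamma_3$, and
\begin{equation}\label{heun}
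\mathcal L_\gamma Y=\prod_{j=1}^3(x-e_j)\cdot\Big(Y''+\sum_{j=1}^3\frac{\gamma_j}{x-e_j}Y'\Big)-N(N-1+|\gamma|)\,xY .
\end{equation}
This operator preserves the polynomials of degree at most $N$. Its eigenvectors there are the \emph{Heun polynomials}, and we let $R_{N,\gamma}(B;\tau)$ be its characteristic polynomial, of degree $N+1$. For half-integer $\gamma_j$, these polynomials include the factors of the DTV spectral polynomials, up to an affine change of variable \cite{Tak5}. For instance, if $n_0-n_1-n_2-n_3=2N+3$, then $\gamma_j=n_j+\frac32$ gives a factor of $Q^{\mathbf n}$.

\medskip
\noindent\textbf{Theorem C.} (Heine, Stieltjes; see \cite[\S6.8]{Szego}) \emph{If all $\gamma_j>0$ and the $e_j$ are real and distinct, then $R_{N,\gamma}$ has $N+1$ distinct real roots.}
\medskip

We determine what is left of this statement when the $e_j$ are complex.

\begin{theorem}\label{thm-heun}
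Let $N\ge1$ and $\gamma_1,\gamma_2,\gamma_3>\frac12$. Then the discriminant of $R_{N,\gamma}(\cdot;\tau)$ has only simple zeros in $\HH$, and exactly $N(N+1)/2$ of them lie in $F$. Consequently, for any three distinct complex numbers $e_1,e_2,e_3$, the number of monic Heun polynomials of degree $N$ is $N+1$ or $N$.
\end{theorem}

We do not prove the Conjecture for all $\mathbf n$. Remark \ref{rmk-near} shows that some restriction on $\gamma$ is needed in Theorem \ref{thm-heun}, and that triple roots occur at parameters arbitrarily close to the DTV values. Maier's irreducibility conjecture also remains open.

Our method is to construct as many \emph{distinct} zeros of the discriminant as its degree allows. As in \cite{EGMP}, we view a Lam\'e function $y$ as a singular flat structure $dz/y^2$. We place these structures in a two-dimensional family of tori built from ideal triangles and strips. In this family, those labelled by $\mathbf m$ form a holomorphic disc, and the discs for different $\mathbf m$ are translates of each other. The Schwarz lemma produces one double root in each disc, and a monotonicity argument shows that different discs give different tori.

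The family is a case of Thurston's grafting; see \cite{Dumas}, and \cite{GM} for grafting along ideal arcs. Proposition \ref{prop-positive} is an analogue of the infinitesimal rigidity theorems of Scannell--Wolf \cite{SW} and Dumas--Wolf \cite{DW} for closed surfaces. Lemma \ref{lem-energy} plays the role of Tanigawa's properness theorem \cite{Tan}. The Schwarz lemma was applied to complex grafting parameters by McMullen \cite{McM}. We prove directly everything that we need about grafting.

Section \ref{sec-classical} collects classical facts. In Section \ref{sec-graft} we construct the family of tori, and in Section \ref{sec-critical} we study the discs and separate their critical values. Theorem \ref{thm-lame} and Corollary \ref{cor} are proved in Section \ref{sec-lame}, and Theorem \ref{thm-heun} in Section \ref{sec-heun}.

\section{Lam\'e functions \cite{WW}}\label{sec-classical}

A \emph{Lam\'e function} is a nonzero solution of
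\begin{equation}\label{lame}
y''=\big(n(n+1)\wp(z;\tau)+E\big)y
\end{equation}
whose square is a polynomial in $\wp$. The next statement is classical; see \cite[Chapter XXIII]{WW}, \cite{Maier} and \cite[Sections 1--2]{EGMP}.

\medskip
\noindent\textbf{Theorem 2.A.} \emph{(i) Equation \eqref{lame} has a Lam\'e function if and only if $Q_n(E;\tau)=0$. It is then unique up to a constant factor.}

\emph{(ii) We have $Q_n=P_0P_1P_2P_3$, where $P_j$ is a homogeneous polynomial in $E,e_1,e_2,e_3$ with rational coefficients, monic in $E$. The degrees are $(\frac n2+1,\frac n2,\frac n2,\frac n2)$ for even $n$ and $(\frac{n-1}2,\frac{n+1}2,\frac{n+1}2,\frac{n+1}2)$ for odd $n$. For each $\tau\in\HH$, different factors have no common root.}
\medskip

Thus $D_n$ is the product of a nowhere vanishing holomorphic function and
\begin{equation}\label{Hn}
H_n=\prod_{j=0}^3\operatorname{disc}_EP_j .
\end{equation}
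Here $H_n$ is a real form in $e_1,e_2,e_3$ of degree $\sum_j\deg P_j(\deg P_j-1)=n(n-1)$. It is not identically zero, by Theorem A.

\begin{lemma}\label{lem-count}
Let $H\not\equiv0$ be a real form of degree $2M$ on the plane $e_1+e_2+e_3=0$. Suppose that, as a function of $\tau$, it vanishes at $M$ distinct points of $F$. Then $H$ is a product of $2M$ pairwise non-proportional linear forms. All its zeros in $\HH$ are simple, and it has no other zero in $\overline F\cap\HH$.
\end{lemma}

\begin{proof}
The modular function $\lambda=(e_3-e_2)/(e_1-e_2)$ is locally biholomorphic on $\HH$. It maps $F$ bijectively onto one of the half planes $\pm\im\lambda>0$, and it is real on $\partial F$. Write $H=(e_1-e_2)^{2M}h(\lambda)$, where $h$ is a real polynomial of degree at most $2M$. The given points and complex conjugation provide $2M$ distinct non-real roots of $h$. So these are all the roots, and they are simple.
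\end{proof}

\section{A family of grafted tori}\label{sec-graft}

From now on the index $j\in\{1,2,3\}$ is read modulo $3$. Triangulate $\R^2$ with vertex set $\Z^2$ and with edges parallel to $\epsilon_1=(1,0)$, $\epsilon_2=(0,1)$, $\epsilon_3=(-1,-1)$. An edge parallel to $\epsilon_j$ has \emph{colour} $j$. The oriented boundary of a face is either $\epsilon_1,\epsilon_2,\epsilon_3$ (a \emph{white} face) or $-\epsilon_1,-\epsilon_2,-\epsilon_3$ (a \emph{black} face).

Fix $k\in\{1,2\}$ and pass to the torus $\R^2/k\Z^2$, with its involution $\iota(p)=-p$. For $k=1$ there are two faces, three edges and one vertex. For $k=2$ the quotient by $\iota$ is a tetrahedron whose opposite edges have the same colour. Fix also $\Theta>0$, and a number $b_\ed=b_{\iota\ed}\ge0$ for each edge $\ed$. The parameter space is
\[
U=\{\xi\in\HH^3:\ \xi_1+\xi_2+\xi_3=i\Theta\},
\]
with coordinates $\xi_2,\xi_3$. For an edge $\ed$ of colour $j$ we put $\xi_\ed=\xi_j+ib_\ed$. Theorem \ref{thm-lame} uses only the case $k=1$, $b_\ed=0$.

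Let $A_1,A_2,A_3$ be distinct points of the Riemann sphere, with coordinate $f$. They determine an oriented circle. Let $\mathbb D$ be the round disc on its left, and let $\triangle\subset\mathbb D$ be the ideal hyperbolic triangle with these vertices. Its \emph{side $j$} runs from $A_{j+1}$ to $A_{j+2}$. To this side we attach the coordinate $w=w_j$ defined by
\begin{equation}\label{w}
e^{w_j}=-i\,\frac{A_{j+1}-A_j}{A_{j+2}-A_j}\cdot\frac{f-A_{j+2}}{f-A_{j+1}},\qquad |\im w_j|<\frac\pi2\ \text{ on }\mathbb D .
\end{equation}
The side is the real axis, run from $+\infty$ to $-\infty$, and $\triangle$ lies below it. The opposite vertex is $w_j=-i\pi/2$. These coordinates are invariant under M\"obius transformations, so the choice of the $A_j$ is immaterial.

For $\xi\in U$, replace each face by a copy of $\triangle$, matching sides with colours. Replace each edge $\ed$ by the strip
\[
S_\ed=\{0\le\im w\le\im\xi_\ed\}.
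\]
Glue $S_\ed$ to the two adjacent triangles so that their side coordinates are $w$ and $\xi_\ed-w$. This rule is symmetric in the two triangles. The result is a Riemann surface, and the charts $f$ and $e^w$ give it a projective structure.

Consider a vertex $p$. By \eqref{w}, $w_j+w_{j+1}\to0$ at the common end of the sides $j$ and $j+1$. So a turn around $p$ changes $w$ by $\pm\sum\xi_\ed+o(1)$, the sum being taken over the edge ends at $p$. Each colour occurs twice, so this sum is $2\pi i\theta_p$ with $\theta_p>0$. In a projective chart $f$ with $f(p)=\infty$, the holonomy is therefore $f\mapsto e^{-2\pi i\theta_p}f+\text{const}$, and the total angle is $2\pi\theta_p$. Hence a neighbourhood of $p$ is a punctured disc, with a conformal coordinate $\zeta$ given by
\begin{equation}\label{local}
f=\zeta^{-\theta_p}+c\quad(\theta_p\notin\Z),\qquad f=\zeta^{-\theta_p}+c\log\zeta\quad(\theta_p\in\Z).
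\end{equation}

Filling in the vertices gives a compact torus $X(\xi)$. We identify it with $\C/(\Z+\Z\tau)$, with coordinate $z$, so that the vertex $(0,0)$ is $z=0$ and the cycle $k\epsilon_j$ has period $\omega_j$. This defines a map $\tau:U\to\HH$. The involution $\iota$ acts conformally and becomes $z\mapsto-z$. In particular $\int dz=\pm\omega_j/k$ along every horizontal line in a strip of colour $j$.

\begin{proposition}\label{prop-positive}
The map $\tau:U\to\HH$ is holomorphic, and
\begin{equation}\label{dtau}
d\tau=C\,(\kappa\,d\xi_2+d\xi_3)
\end{equation}
with holomorphic functions $C:U\to\C\setminus\{0\}$ and $\kappa:U\to\HH$.
\end{proposition}

\begin{proof}
Write $w=x+iy$. On $S_\ed$ put $\phi_\ed=(dz/dw)^2$. By \eqref{local} there is $\delta\in(0,1)$ such that
\begin{equation}\label{decay}
(dz/df)^2=O(|f-A|^{\delta-2})
\end{equation}
near each vertex, in any projective chart $f$ in which the vertex has a finite value $A$. So $\phi_\ed$ decays exponentially, and
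\[
I_\ed=\int_{-\infty}^{\infty}\phi_\ed(x+iy)\,dx
\]
does not depend on $y$. Let $J_j$ be the sum of the $I_\ed$ over all edges of colour $j$.

\textbf{Step 1.} We show that $d\tau=\sum_jJ_j\,d\xi_j$.

Map $X(\xi)$ to $X(\xi+h)$ by the identity on the triangles and by $w\mapsto w+h_jy/\im\xi_\ed$ on each strip of colour $j$. This map is quasiconformal. Its Beltrami coefficient on $S_\ed$ is
\[
\mu=\frac{ih_j}{2\im\xi_\ed-ih_j},
\]
which is holomorphic in $h$. By the Ahlfors--Bers theorem \cite{Ahlfors}, $\tau$ is holomorphic. By the usual variational formula for the period of a torus, its first variation is
\[
-2i\sum_\ed\iint_{S_\ed}\frac{ih_j}{2\im\xi_\ed}\,\phi_\ed\,dx\,dy=\sum_jJ_jh_j .
\]
Since $\sum_jd\xi_j=0$, we get $d\tau=(J_2-J_1)d\xi_2+(J_3-J_1)d\xi_3$. For $a\in\C^3$ put
\[
\mathcal A(a)=\im(\bar a_1a_2+\bar a_2a_3+\bar a_3a_1)=\im\big(\overline{(a_2-a_1)}(a_3-a_1)\big).
\]
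It remains to prove that $\mathcal A(J)<0$, for then $C=J_3-J_1$ and $\kappa=(J_2-J_1)/(J_3-J_1)$ have the stated properties.

\textbf{Step 2.} We attach a vector field to each triangle.

Realize a triangle $\triangle$ of $X(\xi)$ in a bounded disc, and solve $v'''=(dz/df)^2$ on it. By \eqref{decay}, $v$ and $v'$ have limits at the vertices. After adding a quadratic polynomial we may assume that $v(A_j)=0$ for all $j$. Put $a_j=v'(A_j)$. The equation for the vector field $v\,\partial_f$ has the same form in all projective charts. In the coordinate $w$ of side $j$, with corresponding edge $\ed$, the field is $V\partial_w$, where
\begin{equation}\label{V}
V'''-V'=\phi_\ed .
\end{equation}
Thus $V$ continues holomorphically to $S_\ed$. By \eqref{decay}, $V'$ and $V''$ decay exponentially as $x\to\pm\infty$, uniformly in $y$, and
\[
V(+\infty)=-a_{j+1},\qquad V(-\infty)=a_{j+2}.
\]
Integrating \eqref{V} gives $I_\ed=a_{j+1}+a_{j+2}$. If $I_\triangle\in\C^3$ denotes the triple of the $I_\ed$ for the three sides, it follows that $\mathcal A(I_\triangle)=\mathcal A(a)$. Define
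\[
K(\triangle,\ed)=\im\int_{+\infty}^{-\infty}\overline V\,dV-\im\big(\overline{V(+\infty)}\,V(-\infty)\big),
\]
the integral being taken along the side. This number is unchanged when $V$ is replaced by $\pm V+\text{const}$.

\textbf{Step 3.} We show that if $\triangle,\triangle'$ are adjacent to $\ed$, then
\begin{equation}\label{strip}
K(\triangle,\ed)+K(\triangle',\ed)=-2\iint_{S_\ed}|V'|^2\,dx\,dy<0 .
\end{equation}

In the coordinate $w$, the fields of $\triangle$ and $\triangle'$ give two bounded solutions of \eqref{V}. The homogeneous solutions are spanned by $1,e^w,e^{-w}$, so the two differ by a constant. The two sides are run in opposite directions, so the endpoint terms cancel. The left side of \eqref{strip} is therefore $-\im\int_{\partial S_\ed}\overline V\,dV$, and Stokes' theorem gives the equality. Finally $V'\not\equiv0$, because $\phi_\ed\not\equiv0$.

\textbf{Step 4.} We show that for each triangle
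\begin{equation}\label{triangle}
\mathcal A(I_\triangle)\le\sum_{\ed\subset\partial\triangle}K(\triangle,\ed).
\end{equation}

The hyperbolic metric of $\mathbb D$ is $\Lambda|dw|$ with $\Lambda=1/\cos y$. Let
\[
g=\Lambda^{-2}\partial_w(\Lambda^2V)=V'-iV\tan y .
\]
This is the divergence of our vector field, so it is the same function on $\triangle$ for all three sides. We compute $g_{\bar w}=\frac12\Lambda^2V$, and hence $g_{w\bar w}=\frac12\Lambda^2g$. Therefore
\[
d(\bar g\,\bar\partial g)=-2i\left(|g_{\bar w}|^2+\tfrac12\Lambda^2|g|^2\right)dx\wedge dy .
\]
On each side, $\bar g\,\bar\partial g=\frac12V\,d\overline V$. Near a vertex, $g$ and $g_{\bar w}$ are bounded, and the width of $\triangle$ in the coordinate $w$ tends to $0$. So Stokes' theorem applies, and after conjugation it yields
\[
\sum_{\text{sides}}\im\int_{+\infty}^{-\infty}\overline V\,dV=4\iint_\triangle\left(|g_{\bar w}|^2+\tfrac12\Lambda^2|g|^2\right)dx\,dy\ \ge0 .
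\]
The endpoint terms in $\sum K(\triangle,\ed)$ add up to $\sum_j\im(\bar a_{j+1}a_{j+2})=\mathcal A(a)$. This proves \eqref{triangle}.

Summing \eqref{triangle} over all triangles and using \eqref{strip}, we obtain $\sum_\triangle\mathcal A(I_\triangle)<0$. For $k=1$ this sum is $2\mathcal A(J)$. For $k=2$ we have $I_{\iota\ed}=I_\ed$, and any two edges of the tetrahedron with different colours lie in exactly one common face, so the sum is $2\mathcal A(J/2)$. In both cases $\mathcal A(J)<0$.
\end{proof}

Next we describe $\tau(\xi)$ when $\re\xi$ is large. There are unique numbers $r_1,r_2,r_3$ with
\[
\re\xi_j=r_{j+1}-r_{j+2},\qquad\min_jr_j=0 .
\]

\begin{lemma}\label{lem-energy}
(i) If $\tau(\xi)$ stays in a compact subset of $\HH$, then $\re\xi$ stays bounded.

(ii) If $r_j\to\infty$ while the other two numbers stay bounded, then $\tau(\xi)$ tends on the Riemann sphere to $\infty$, $0$, $-1$ for $j=1,2,3$ respectively.
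\end{lemma}

\begin{proof}
We construct a closed form with large periods and small energy. Let $h_j$ be the Busemann function on $\triangle$ that tends to $+\infty$ at $A_j$ and vanishes at the points $w=0$ of the two sides ending at $A_j$. On side $j$ we have $h_{j+1}=x$, $h_{j+2}=-x$ and $h_j<0$. The three sets $\{h_j>0\}$ are disjoint.

At most two of the $r_j$ are nonzero. Choose signs $\sigma_j=\pm1$ so that two indices with $r_j\neq0$ never have the same sign, and put
\[
u=\sum_j\sigma_j\min\big(\max(h_j,0),r_j\big).
\]
On side $j$, the form $du$ equals $\pm dx$, with one fixed sign, on the interval $[-r_{j+2},r_{j+1}]$, and it vanishes elsewhere. This interval is invariant under $x\mapsto\re\xi_j-x$. So we obtain a closed $1$-form $\alpha$ on $X(\xi)$ by taking $du$ on the white triangles, $-du$ on the black triangles, and $\pm\mathbf 1_{[-r_{j+2},r_{j+1}]}(x)\,dx$ on the strips. It vanishes near the vertices and is locally the differential of a Lipschitz function. Its period over $k\epsilon_j$ is $kt_j$, where
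\[
t_j=\sigma_{j+2}r_{j+2}-\sigma_{j+1}r_{j+1},\qquad t_1+t_2+t_3=0 .
\]

Put $r=\max_j r_j$, so that $|t_1|+|t_2|\ge r$. The Dirichlet integral of $\alpha$ is at most $\pi$ on each triangle and at most $2r(\Theta+b_\ed)$ on $S_\ed$. The harmonic form with the same periods has the least Dirichlet integral, namely $k^2|t_1\tau-t_2|^2/\im\tau$. Hence
\[
|t_1\tau-t_2|^2\le c_0(1+r)\im\tau ,
\]
with $c_0$ independent of $\xi$. For $\tau$ in a compact set, the left side is at least a positive constant times $r^2$. This proves (i).

In case (ii), $t_j$ is bounded and the other two $t$'s are $\pm r+O(1)$. Up to sign, $(t_1,t_2)/r$ tends to $(0,1)$, $(1,0)$, $(1,-1)$ for $j=1,2,3$. Dividing the inequality by $r^2$ gives the stated limits.
\end{proof}

\section{Separation of critical values}\label{sec-critical}

For $\rho\in\HH$ define, with principal logarithms,
\[
\ell(\rho)=(\ell_1,\ell_2,\ell_3)=\Big(\log\rho,\ \log\big(1-\tfrac1\rho\big),\ \log\tfrac1{1-\rho}\Big).
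\]
The numbers $\alpha_j=\im\ell_j\in(0,\pi)$ are the angles of the Euclidean triangle with vertices $0,\rho,1$, and $\ell_1+\ell_2+\ell_3=i\pi$. Put $\nu=2/k$, assume $\Theta>\nu\pi$, and let
\[
U_0=\{\eta\in\HH^3:\ \eta_1+\eta_2+\eta_3=i(\Theta-\nu\pi)\}.
\]
For $\eta\in U_0$ the disc $\eta+\nu\ell(\HH)$ lies in $U$. So we have two holomorphic self-maps of $\HH$,
\[
\psi_\eta(\rho)=\tau(\eta+\nu\ell(\rho)),\qquad G_\eta(\rho)=\kappa(\eta+\nu\ell(\rho)).
\]
Since $\ell_2'=1/(\rho(\rho-1))$ and $\ell_3'=-\rho\,\ell_2'$, formula \eqref{dtau} gives
\begin{equation}\label{psi}
\psi_\eta'(\rho)=\nu C\,\frac{G_\eta(\rho)-\rho}{\rho(\rho-1)} .
\end{equation}

\begin{lemma}\label{lem-fixed}
The map $\psi_\eta$ has exactly one critical point $\rho(\eta)$ in $\HH$, and $\rho(\eta)$ is holomorphic in $\eta$. As $\rho\to1,\infty,0$, we have $\psi_\eta(\rho)\to\infty,0,-1$ respectively.
\end{lemma}

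\begin{proof}
By \eqref{psi}, the critical points are the fixed points of $G_\eta$. Because all $\im\eta_j>0$, the map $G_\eta$ continues across $\R\setminus\{0,1\}$ with values in $\HH$. In particular it is not an automorphism.

Suppose that $G_\eta$ has no fixed point. By Wolff's lemma there is $\rho_*\in\R\cup\{\infty\}$ such that $G_\eta$ maps each horodisc at $\rho_*$ into itself. Then $G_\eta$ has radial limit $\rho_*$ at $\rho_*$, so $\rho_*\in\{0,1,\infty\}$. The map $\rho\mapsto1-1/\rho$ permutes these three points, and the $\ell_j$, cyclically. Conjugating $G_\eta$ by a power of it, we get a map $G$ for which $\rho_*=\infty$, that is,
\[
\im G(iy)\ge y\qquad(y>0).
\]
On the other hand, again because all $\im\eta_j>0$, the map $G$ continues with values in $\HH$ to a region $\{|\rho|>1/\varepsilon,\ -\varepsilon<\arg\rho<\pi+\varepsilon\}$. A positive harmonic function on this region is $O(y^{\pi/(\pi+2\varepsilon)})$ at $iy$ as $y\to\infty$. This is a contradiction.

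So a fixed point exists. By the Schwarz lemma it is unique and $|G_\eta'|<1$ there. The implicit function theorem shows that it is holomorphic in $\eta$.

As $\rho\to1,\infty,0$, the vector $\re(\eta+\nu\ell(\rho))$ equals $(0,-s,s)$, $(s,0,-s)$, $(-s,s,0)$ up to bounded terms, with $s\to+\infty$. These are the cases $j=1,2,3$ of Lemma \ref{lem-energy}(ii).
\end{proof}

Denote the critical value by
\[
T(\eta)=\psi_\eta(\rho(\eta)),\qquad\eta\in U_0 .
\]
The next proposition is what prevents two double roots from occurring on the same torus.

\begin{proposition}\label{prop-inj}
The map $T$ is injective on $U_0\cap i\R^3$.
\end{proposition}

\begin{proof}
At $\rho=\rho(\eta)$ we have $\psi_\eta'=0$ and $\kappa=\rho$. So the chain rule and \eqref{dtau} give
\begin{equation}\label{dT}
dT=C\,\big(\rho(\eta)\,d\eta_2+d\eta_3\big).
\end{equation}
Let $\Sigma=\im U_0$, which is an open triangle, and consider
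\[
\Phi:U_0\to\HH\times\Sigma,\qquad\Phi(\eta)=(T(\eta),\im\eta).
\]
Since $\rho(\eta)\notin\R$, \eqref{dT} shows that $dT$ is injective on real tangent vectors. Hence $\Phi$ is a local diffeomorphism.

We claim that $\Phi$ is proper. Take a sequence of points $\eta$ for which $\Phi(\eta)$ converges in $\HH\times\Sigma$, and put $\xi=\eta+\nu\ell(\rho(\eta))$. The numbers $\im\xi_j>\im\eta_j$ are bounded away from $0$, and their sum is $\Theta$. Also $\re\xi$ is bounded by Lemma \ref{lem-energy}(i), because $\tau(\xi)=T(\eta)$. So along a subsequence $\xi$ converges in $U$. Then $\rho(\eta)=\kappa(\xi)$ converges in $\HH$, and $\eta=\xi-\nu\ell(\rho(\eta))$ converges in $U_0$. This proves the claim.

Thus $\Phi$ is a covering map from a connected space to a simply connected one, and hence a diffeomorphism.

Now suppose that $T(ic)=T(ic')$, where $c,c'\in\Sigma$ and $u=c'-c\ne0$. Put
\[
\eta(t)=\Phi^{-1}\big(T(ic),\,c+tu\big)=s(t)+i(c+tu),\qquad0\le t\le1 .
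\]
Then $s(0)=s(1)=0$. By \eqref{dT}, $\dot\eta_3=-\rho(\eta)\dot\eta_2$. Here $\dot\eta_2\neq0$, since otherwise $\dot\eta=0$ and $u=0$. Consequently
\[
\frac{d}{dt}\big(u_3s_2-u_2s_3\big)=\im\big(\overline{\dot\eta_2}\,\dot\eta_3\big)=-|\dot\eta_2|^2\im\rho(\eta)<0 .
\]
This contradicts $s(0)=s(1)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-lame}}\label{sec-lame}

For $n=1$ the form $H_n$ is a nonzero constant, so let $n\ge2$. We apply Sections \ref{sec-graft} and \ref{sec-critical} with $k=1$, $\nu=2$, $b_\ed=0$ and $\Theta=(2n+1)\pi$. For $\mathbf m\in\Z_{\ge0}^3$ with $m_1+m_2+m_3=n-2$, put
\begin{equation}\label{taum}
\eta^{\mathbf m}=i\pi(2m_1+1,\,2m_2+1,\,2m_3+1)\in U_0,\qquad\tau_{\mathbf m}=T(\eta^{\mathbf m}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-lame}]
By Proposition \ref{prop-inj}, the $n(n-1)/2$ points $\tau_{\mathbf m}$ are distinct. By \eqref{Hn} and Lemma \ref{lem-count}, it suffices to show that each of them is a zero of $D_n$ and lies in $F$. Fix $\eta=\eta^{\mathbf m}$ and write $X_\rho=X(\eta+2\ell(\rho))$.

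\textbf{Step 1.} We show that each $X_\rho$ carries a Lam\'e function.

On the white triangle choose the chart $f$ with $(A_1,A_2,A_3)=(0,\rho,1)$. These points are in clockwise order, so $\mathbb D$ is the exterior of their circumcircle. Formula \eqref{w} becomes
\begin{equation}\label{dev}
\frac{f-A_{j+2}}{f-A_{j+1}}=\exp\left(w-\ell_j+\tfrac{i\pi}2\right),
\end{equation}
and this continues $f$ over the strip of colour $j$.

Since $\xi_j=2\ell_j+i\pi(2m_j+1)$, the substitution $w\mapsto\xi_j-w$ inverts the right side of \eqref{dev}. That is, it replaces $f$ by $A_{j+1}+A_{j+2}-f$. So the continuation of $f$ across this strip to the black triangle is $A_{j+1}+A_{j+2}-f\circ\iota$. The three continuations differ by constants. Hence $df$ is a single-valued meromorphic differential away from the vertex, with $\iota^*df=-df$, and $f$ is locally univalent there.

The holonomy at the vertex is a translation with a finite fixed point, so it is trivial. The total angle there is $2\Theta=2\pi(2n+1)$. By \eqref{local}, $df$ has a zero of order $2n$ at $z=0$.

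It follows that $y=(df/dz)^{-1/2}$ is meromorphic on $\C$, and that $y^2$ is an even elliptic function with poles only on the lattice. The function $y''/y$ is $-\frac12$ times the Schwarzian derivative of $f$. So it is even, elliptic, holomorphic off the lattice, and equal to $n(n+1)z^{-2}+O(1)$ at $0$. Thus $y$ is a Lam\'e function for $\tau=\psi_\eta(\rho)$ and some $E=E(\rho)$.

The period of $dz/y^2$ along $\omega_j$ is $A_{j+2}-A_{j+1}$, and so
\begin{equation}\label{ratio}
\rho=-\int_{\omega_3}\frac{dz}{y^2}\Big/\int_{\omega_2}\frac{dz}{y^2}.
\end{equation}
On the interior of the white triangle, $f$ depends continuously on $\rho$. So does $z$, by the quasiconformal deformation used in Proposition \ref{prop-positive}. Hence the Schwarzian derivative, and with it $E(\rho)$, is continuous in $\rho$.

\textbf{Step 2.} We show that $D_n(\tau_{\mathbf m})=0$.

Let $\rho_0=\rho(\eta)$, and suppose that $E(\rho_0)$ is a simple root of $Q_n(\cdot;\tau_{\mathbf m})$. For $\rho$ near $\rho_0$, the value $\psi_\eta(\rho)$ then determines $E(\rho)$. By Theorem 2.A it determines $y$ up to a factor, and by \eqref{ratio} it determines $\rho$. So $\psi_\eta$ is injective near its critical point $\rho_0$, which is impossible.

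\textbf{Step 3.} We show that $\psi_\eta(\HH)\subset F$.

Give $X_\rho$ the flat metric $|df|=|y|^{-2}|dz|$. A \emph{saddle connection} is a geodesic of finite length which has both ends at vertices and contains no vertex in its interior. By \eqref{dev}, each of the lines
\begin{equation}\label{lines}
\im w=\alpha_j+\tfrac\pi2+2\pi l,\qquad l=0,\dots,m_j,
\end{equation}
in the strip of colour $j$ is mapped by $f$ onto the segment $(A_{j+1},A_{j+2})$. So these lines are saddle connections.

Cut $X_\rho$ along them. A piece between two consecutive lines is mapped bijectively onto the complement of a segment in the sphere. The piece containing the white triangle consists of $\mathbb D$ and the three bands $\frac\pi2\le\im w<\frac\pi2+\alpha_j$. These bands are mapped onto the three circular segments between the circumcircle and the Euclidean triangle $A_1A_2A_3$. So this piece is mapped bijectively onto the complement of that triangle. The remaining piece is its image under $\iota$.

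Each piece is thus the complement of a compact convex set. A straight segment with both ends in a convex set does not leave it. Hence the lines \eqref{lines} are the only saddle connections, and
\begin{equation}\label{saddle}
\Big\{\int_\sigma dz\ :\ \sigma\text{ an oriented saddle connection}\Big\}=\{\pm\omega_1,\pm\omega_2,\pm\omega_3\}.
\end{equation}

Suppose that $\psi_\eta(\rho)\in\partial F$. Then two of the periods, say $\omega_a$ and $\omega_b$, are perpendicular, and the third is $-\omega_a-\omega_b$. By Theorem A, equation \eqref{lame} has real coefficients in the variable $z/\omega_a$. By the uniqueness in Theorem 2.A, $|y|$ is invariant under the reflection that fixes $\omega_a$ and negates $\omega_b$. So this reflection is an isometry of $|df|$, and it preserves the set \eqref{saddle}. But it sends $\omega_a+\omega_b$ to $\omega_a-\omega_b$, which is not in that set.

Therefore the connected set $\psi_\eta(\HH)$ lies in one of the four components of $\HH\setminus\partial F$. By Lemma \ref{lem-fixed} it accumulates at each of $-1,0,\infty$, and $F$ is the only component that does so. In particular $\tau_{\mathbf m}\in F$, and the theorem follows.
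\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The corank of the Sylvester matrix of $Q_n$ and $\partial_EQ_n$ equals $2n+1$ minus the number of distinct roots. The determinant of this matrix is $\pm D_n$, and it vanishes to order at least the corank. So the corank is at most $1$.

(2) The zero set of $D_n$ is invariant under $SL(2,\Z)$ and avoids $\partial F$. The stabilizer of $F$ in $PSL(2,\Z)$ has order three and one fixed point. So the $n(n-1)/2$ zeros in $F$ form $\lceil n(n-1)/6\rceil$ orbits.

An orbit in $F$ has real $J$-invariant exactly when it meets the line $\re\tau=-\frac12$, and it then meets this line once. The mirror image of $X(\xi_1,\xi_2,\xi_3)$ is $X(-\bar\xi_1,-\bar\xi_3,-\bar\xi_2)$, with modulus $-1-\bar\tau$. Moreover $\ell(1/\bar\rho)=(-\bar\ell_1,-\bar\ell_3,-\bar\ell_2)$. By the uniqueness of the critical point,
\[
\tau_{(m_1,m_3,m_2)}=-1-\overline{\tau_{(m_1,m_2,m_3)}} .
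\]
As the $\tau_{\mathbf m}$ are distinct, $\re\tau_{\mathbf m}=-\frac12$ if and only if $m_2=m_3$. There are $\lfloor n/2\rfloor$ such triples.

(3) By Lemma \ref{lem-count}, the form $H_n$ has no repeated factor. So each $P_j$ of positive degree is irreducible, since a factorization would contribute the square of a nonconstant resultant to $H_n$. The Galois group is the monodromy group over the projective line with coordinate $[e_1:e_2]$. It is generated by loops around the zeros of $H_n$. Each such loop transposes two roots of one factor and fixes all other roots. A transitive group generated by transpositions is the full symmetric group, and (3) follows.

(4) We have
\[
\wp(z;\tau)+\wp(z+\tfrac12;\tau)=4\wp(2z;2\tau)+e_1,\qquad\sum_{j=0}^3\wp(z+\tfrac{\omega_j}2;\tau)=4\wp(2z;\tau).
\]
So $D^{(n,n,0,0)}(\tau)$ and $D^{(n,n,n,n)}(\tau)$ are constant multiples of $D_n(2\tau)$ and $D_n(\tau)$. Takemura's transformation \cite[Section 4]{Tak5}, recalled in \cite[Section 4]{CFL}, gives $Q^{(n+1,n,n,n)}=Q_{2n+1}$ and $Q^{(n,n,n,n-1)}=Q_{2n}$. Finally, translations by half periods and changes of the lattice basis realize all permutations of $\mathbf n$.
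\end{proof}

\section{Proof of Theorem \ref{thm-heun}}\label{sec-heun}

We first pass to parameters that are adapted to the tetrahedron.

\begin{lemma}\label{lem-dual}
Let $\gamma_j^*=1-N-\gamma_j$. Then $R_{N,\gamma^*}$ is obtained from $R_{N,\gamma}$ by adding to $B$ a real linear form in $e_1,e_2,e_3$.
\end{lemma}

\begin{proof}
A translation of $x$ only shifts $B$, so we may take $e_1=0$. Then
\begin{align}\label{tridiag}
\mathcal L_\gamma x^l={}&(l-N)(l+N-1+|\gamma|)\,x^{l+1}+l(l-1+\gamma_1)e_2e_3\,x^{l-1}\\
&-l\big[(l-1+\gamma_1+\gamma_3)e_2+(l-1+\gamma_1+\gamma_2)e_3\big]x^l .\nonumber
\end{align}
The characteristic polynomial of this tridiagonal matrix depends only on its diagonal and on the products of opposite off-diagonal entries, which are
\[
l(l-1-N)(l-1+\gamma_1)(l+N-2+|\gamma|)\,e_2e_3,\qquad1\le l\le N .
\]
These products are invariant under $(l,\gamma)\mapsto(N+1-l,\gamma^*)$. Under $(l,\gamma)\mapsto(N-l,\gamma^*)$, the diagonal entries change by a real linear form in $e_2,e_3$ that does not depend on $l$.
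\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-heun}]
The discriminant of $R_{N,\gamma}$ is a real form of degree $N(N+1)$. It is nonzero by Theorem C, and it equals the discriminant of $R_{N,\gamma^*}$. By Lemma \ref{lem-count}, we need to find $N(N+1)/2$ distinct zeros in $F$.

Take $k=2$ and $\nu=1$. On the tetrahedron $X(\xi)/\iota$ we use the coordinate $x=\wp(z)$. The vertices are $\infty,e_1,e_2,e_3$. The edges of colour $j$ are the \emph{outer} edge from $\infty$ to $e_j$ and the \emph{inner} edge from $e_{j+1}$ to $e_{j+2}$. Put $\delta_j=\min(1,2\gamma_j-1)$, which is positive because $\gamma_j>\frac12$. Choose
\[
b_\ed=\pi(1-\delta_j)\ \text{ (inner)},\qquad b_\ed=\pi(2\gamma_j-1-\delta_j)\ \text{ (outer)},
\]
and $\Theta=\pi(2N-1+\delta_1+\delta_2+\delta_3)$. For $\mathbf m\in\Z^3_{\ge0}$ with $m_1+m_2+m_3=N-1$, let $\eta_j=i\pi(2m_j+\delta_j)$. This gives $N(N+1)/2$ points $\eta\in U_0\cap i\R^3$, and their values $T(\eta)$ are distinct by Proposition \ref{prop-inj}. Fix one of them. On $X_\rho=X(\eta+\ell(\rho))$ we have
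\begin{equation}\label{xiheun}
\xi_\ed=\begin{cases}\ell_j+i\pi(2m_j+1)&\text{on the inner edge of colour $j$},\\ \ell_j+i\pi(2m_j+2\gamma_j-1)&\text{on the outer edge of colour $j$}.\end{cases}
\end{equation}

\textbf{Step 1.} We show that each $X_\rho$ carries a Heun polynomial.

On the face $e_1e_2e_3$ choose the chart $f$ with $(A_1,A_2,A_3)=(0,\rho,1)$, and continue it over the inner strips by \eqref{dev}. Let $\triangle_j$ be the face beyond the inner strip of colour $j$. Its third vertex is at $w=\xi_\ed+i\pi/2$, where $f=\infty$ by \eqref{xiheun}. So the vertices of $\triangle_j$ are $A_{j+2},A_{j+1},\infty$, in positive order.

The outer strip of colour $j$ joins $\triangle_{j+1}$ to $\triangle_{j+2}$. Denote the charts just defined on these two faces by $f$ and $\tilde f$. By \eqref{w}, their side coordinates satisfy
\[
e^w=-i\,\frac{f-A_j}{A_{j+2}-A_j},\qquad e^{\tilde w}=-i\,\frac{A_{j+1}-A_j}{\tilde f-A_j}.
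\]
So this strip is a Euclidean sector with apex $A_j$, and the gluing rule $w+\tilde w=\xi_\ed$ reads $f-A_j=e^{2\pi i\gamma_j}(\tilde f-A_j)$. Hence all branches of $f$ differ by Euclidean motions. The metric $|df|$ and the function $f''/f'$ of $x$ are therefore single-valued.

By \eqref{xiheun}, the total angle at $e_j$ on the tetrahedron is $2\pi(N+\gamma_j)$. Cut along the lines \eqref{lines} in the inner strips. As in Section \ref{sec-lame}, we obtain one complement of a triangle and $N-1$ complements of segments, each containing one pole of $f$. There is one further piece. It is made of the three sectors, alternating with three half strips erected perpendicularly on the segments $[A_{j+1},A_{j+2}]$, and it contains no pole.

Thus $f''/f'$ has residue $N+\gamma_j-1=-\gamma_j^*$ at $e_j$ and residue $-2$ at $N$ other points. These poles are simple, and there are no others. By \eqref{local}, $f''/f'=O(1/x)$ at infinity. Therefore
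\[
f'(x)=\text{const}\cdot Y(x)^{-2}\prod_j(x-e_j)^{-\gamma_j^*},
\]
where $Y$ is a polynomial of degree $N$ whose zeros are simple and different from the $e_j$. Since $f'$ has no residue at these zeros, $Y''+\sum_j\frac{\gamma_j^*}{x-e_j}Y'$ vanishes there. So $Y$ divides $\mathcal L_{\gamma^*}Y$, that is, $\mathcal L_{\gamma^*}Y=B(\rho)Y$ for a constant $B(\rho)$. This constant can be read off from the Schwarzian derivative of $f$, so it is continuous in $\rho$, as in Section \ref{sec-lame}.

\textbf{Step 2.} We show that $B(\rho_0)$ is a multiple root, where $\rho_0=\rho(\eta)$.

Otherwise, for $\rho$ near $\rho_0$, the value $\psi_\eta(\rho)$ determines the simple eigenvalue $B(\rho)$. It then determines $Y$ up to a factor, and $f$ up to an affine map. The $A_j$ are the limits of $f$ along three paths to the $e_j$ whose homotopy classes are locally constant. So $\psi_\eta(\rho)$ determines $\rho=(A_2-A_1)/(A_3-A_1)$. This is impossible near a critical point.

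\textbf{Step 3.} We show that $\psi_\eta(\HH)\subset F$.

On the piece made of half strips and sectors, consider the distance to the boundary. It is the height on each half strip and the radius on each sector. This function is $C^1$ and convex along geodesics, so no saddle connection enters the piece. The other pieces were treated in Section \ref{sec-lame}. Hence the saddle connections of $X_\rho$ are the lifts of the lines \eqref{lines}, and the integrals of $dz$ along them are exactly $\pm\omega_j/2$, $j=1,2,3$.

Suppose that $\psi_\eta(\rho)\in\partial F$, with $\omega_a\perp\omega_b$. After a rescaling of $x$, the $e_j$ are real. By Theorem C and Lemma \ref{lem-dual}, the eigenvalue $B(\rho)$ is then real and simple, so $Y$ may be taken real. Hence $|df|$ is invariant under $x\mapsto\bar x$. This map lifts to the reflection of the torus that fixes $\omega_a$ and negates $\omega_b$, and we reach the same contradiction as in Section \ref{sec-lame}. Lemma \ref{lem-fixed} now gives $\psi_\eta(\HH)\subset F$.

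This proves the assertions about the discriminant. As in Corollary \ref{cor}(1), $R_{N,\gamma}$ therefore has at least $N$ distinct roots for every $\tau$. Every triple of distinct points is an affine image of some $(e_1(\tau),e_2(\tau),e_3(\tau))$. Finally, the coefficient of $x^{l+1}$ in \eqref{tridiag} is nonzero for $l<N$. So every eigenvector of $\mathcal L_\gamma$ has degree exactly $N$, and each root corresponds to exactly one monic Heun polynomial.
\end{proof}

\begin{remark}\label{rmk-near}
Take $N=2$, $(e_1,e_2,e_3)=(0,1,-1)$ and $\gamma_2=\gamma_3$. By \eqref{tridiag},
\[
R_{2,\gamma}(B)=B^3-\big[(2\gamma_1+1)(2|\gamma|+3)+1\big]B .
\]
So there is a triple root when $(2\gamma_1+1)(2|\gamma|+3)=-1$. This never happens for half-integer $\gamma_j$. However, for $\gamma_2=\gamma_3=l+\frac32$ with $l$ large, it happens at some $\gamma_1=-\frac12+O(1/l)$, while $\gamma_1=-\frac12$ gives a factor of $Q^{(2l+5,1,l,l)}$. Thus no proof of the Conjecture for all $\mathbf n$ can tolerate a perturbation of the exponents of fixed size. This suggests that the remaining cases need an arithmetic argument.
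\end{remark}

\end{document}
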